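\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}

\title[Conformal boundary stability for Finsler metrics]{A short proof of conformal boundary rigidity and stability for simple Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lam and Zhou \cite{LZ} that a simple Finsler metric is stably determined, within its conformal class, by the distances between boundary points. The proof combines Santal\'o's formula with the fundamental theorem of calculus in the tangential momentum variable. It yields an explicit constant.
\end{abstract}

\maketitle

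\section{Introduction}

The {\it boundary rigidity problem} asks whether the wave speed inside a body can be recovered from the travel times between points of its surface. If the speed depends on the direction of propagation, as it does for elastic waves in anisotropic media, travel times are modeled by the distances of a Finsler metric.

Let $D\subset\mathbb R^n$, $n\geq 2$, be a compact, simply connected domain with smooth boundary. A Finsler metric on $D$ is a function $F(x,v)$ on $TD$, positively homogeneous of degree one in $v$, such that $F>0$ and $\p_v^2(F^2)$ is positive definite for $v\neq 0$. The distance $\tau(x,y)$ is the infimum of $\int F(\gamma,\dot\gamma)\,dt$ over Lipschitz curves in $D$ from $x$ to $y$. We call $F$ {\it simple} if $\p D$ is strictly convex for $F$ and exactly one geodesic in $D$ leads from any given point to any other. We work in a fixed conformal class, $F=\lambda(x)F_0(x,v)$, under the a priori bounds of \cite{LZ}.

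\begin{definition}
Fix a Finsler metric $F_0$ on $D$ that is $C^5$ for $v\neq0$ and reversible, i.e., $F_0(x,-v)=F_0(x,v)$. For $0<\lambda_0<\lambda_m$ and $M>0$, a function $\lambda\in C^3(D)$ belongs to $\Lambda(\lambda_0,\lambda_m,M)$ if
\begin{enumerate}
\item $\lambda_0\leq\lambda\leq\lambda_m$;
\item $\lambda F_0$ is simple;
\item the exponential maps of $\lambda F_0$, which are $C^1$ diffeomorphisms onto $D$, satisfy $\|D_y\exp_x^{-1}(y)\|<M$ for all $x,y\in D$.
\end{enumerate}
\end{definition}

Norms, gradients and the surface measure $dS$ are Euclidean, and $\nabla^T$ is the gradient along $\p D$. For a function $u$ on $\p D\times\p D$, put
$$\|\nabla^Tu\|_{\mathcal L^1(\p D\times\p D)}:=\int_{\p D}\int_{\p D}\frac{|\nabla_x^Tu(x,y)|}{|x-y|^{n-2}}\,dS_x\,dS_y .$$
Our purpose is to give a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 2]{LZ}}]\label{main}
If $\lambda,\tilde\lambda\in\Lambda(\lambda_0,\lambda_m,M)$, then the distance functions $\tau$ of $\lambda F_0$ and $\tilde\tau$ of $\tilde\lambda F_0$ satisfy
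\begin{equation}\label{stability}
\|\lambda-\tilde\lambda\|_{L^2(D)}^2\leq C\,\|\nabla^T(\tau-\tilde\tau)\|_{\mathcal L^1(\p D\times\p D)}
\end{equation}
with $C=C(\lambda_0,\lambda_m,M,F_0,D)$.

Moreover, if $\lambda,\tilde\lambda\in C^3(D)$ are any positive functions for which $\lambda F_0$ and $\tilde\lambda F_0$ are simple, and $\tau=\tilde\tau$ on $\p D\times\p D$, then $\lambda=\tilde\lambda$.
\end{theorem}

For Riemannian metrics, uniqueness and stability in a conformal class go back to Mukhometov \cite{Muk77,Muk81}, Mukhometov and Romanov \cite{MR}, Bernstein and Gerver \cite{BG}, and Beylkin \cite{Bey}; see also \cite{Sha,TZ}. (To our recollection \cite{BG} also considers Finsler metrics, but we could not consult it.) Beylkin bounds the difference of the conformal factors by the integral of a differential form on $\p D\times\p D$, built from first and mixed second derivatives of the distances. Lam and Zhou prove Theorem \ref{main} by carrying an integral identity of \cite{Muk81}, for determinants of order $n+2$, over to Finsler metrics.

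Croke \cite{Cro} gave a short proof of the Riemannian uniqueness statement. He compared the lengths of a geodesic in the two metrics and averaged by Santal\'o's formula. See \cite{Kat} for a related argument on closed surfaces, and \cite{HM} for a recent extension to asymptotically hyperbolic metrics. Santal\'o's formula is also known for Finsler metrics \cite{Koe,YZ}. Koehler \cite{Koe} combined it with Stokes' theorem and an analysis near the diagonal to express a difference of volumes through boundary distances.

Our proof has two steps. The first, Lemma \ref{comparison}, is Croke's comparison followed by the symmetrization in $\lambda,\tilde\lambda$ used in \cite{Bey,Muk81,LZ}. It bounds $\|\lambda-\tilde\lambda\|^2_{L^2}$ by integrals of $|\tau-\tilde\tau|$ over the geodesics of the two metrics. The second, Lemma \ref{poincare}, is the step we add. Label the geodesics leaving $x\in\p D$ by their tangential momentum $p$. Then $p$ ranges over a bounded convex set, Santal\'o's measure is Lebesgue measure $dp$, and $\tau-\tilde\tau$ vanishes on the boundary of this set, where the geodesics shrink to a point. Integrating along lines in the variable $p$ gives \eqref{stability}, weight included. The argument needs no identity of Mukhometov type and no integration by parts, so no boundary terms have to be controlled at the diagonal. Nor does it need $\lambda$ to be determined first on $\p D$.

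Section \ref{preliminaries} introduces the variable $p$. Section \ref{proof of main} derives Theorem \ref{main} from Santal\'o's formula, and section \ref{proof of lemma} proves that formula in the form we use.

\section{Preliminaries}\label{preliminaries}

By homogeneity and compactness, there are $a,b>0$, depending only on $F_0$ and $D$, such that
\begin{equation}\label{ab}
a|v|\leq F_0(x,v)\leq b|v|,\qquad \|\p_v^2F_0(x,v)\|\leq \frac b{|v|}\qquad (x\in D,\ v\neq0).
\end{equation}
Let $F=\lambda F_0$ be simple, with $0<\lambda\in C^3(D)$, and extend it slightly beyond $D$. Geodesics have unit speed.

We recall the Hamiltonian description of geodesics; see \cite{Arn,Shen}. The dual norm
$$H(x,\xi):=\max\{\xi\cdot v\,:\,F(x,v)\leq1\}$$
is convex and positively homogeneous of degree one in $\xi$, and it is $C^3$ for $\xi\neq0$. The maps $v\mapsto\p_vF(x,v)$ and $\xi\mapsto\p_\xi H(x,\xi)$ are inverse bijections between $\{F=1\}$ and $\{H=1\}$. Geodesics are the projections to $D$ of the orbits of the flow $\phi_t$ of
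$$\dot x=\p_\xi H,\qquad\dot\xi=-\p_xH .$$
This flow preserves $H$ and commutes with the dilations $\xi\mapsto r\xi$, $r>0$. Its generator is divergence free, so it preserves $dx\,d\xi$.

The set $\{\xi:H(x,\xi)<1\}$ is $\lambda(x)$ times the corresponding set for $F_0$. By \eqref{ab}, the latter lies between the open Euclidean balls of radii $a$ and $b$. Its volume $\kappa(x)$ is thus at least $\omega_na^n$, where $\omega_n$ is the volume of the unit ball, and
\begin{equation}\label{volume}
\operatorname{vol}\{\xi: H(x,\xi)<1\}=\lambda(x)^n\kappa(x).
\end{equation}

Let $G$ be a defining function of $\p D$, negative in the interior $D^o$. Strict convexity means that $(G\circ\gamma)''>0$ wherever a geodesic $\gamma$ is tangent to $\p D$. Hence a nontrivial geodesic segment in $D$ can meet $\p D$ only at its endpoints, and only transversally. Also, a short geodesic with endpoints in $D$ stays in $D$, because $G\circ\gamma$ cannot have a small positive maximum. Shortest curves in $D$ are therefore geodesics, and by uniqueness every geodesic in $D$ is shortest. In particular, geodesics in $D$ have bounded length, and each maximal one joins two distinct boundary points.

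Fix $x\in\p D$. Let $\nu$ be the inward Euclidean unit normal at $x$, let $\pi$ be the orthogonal projection onto $T_x\p D\cong\mathbb R^{n-1}$, and set
$$B_x:=\pi\big(\{\xi:H(x,\xi)<1\}\big).$$
This is an open convex set, contained in the ball of radius $b\lambda(x)$. Call $\xi\ne0$ {\it inward} if its velocity points into $D$, that is, $\nu\cdot\p_\xi H(x,\xi)>0$. For $p\in T_x\p D$, the function $h(s)=H(x,p+s\nu)$ is convex and tends to infinity as $|s|\to\infty$. Thus the conditions $h(s)=1$, $h'(s)>0$ have a solution exactly when $\min h<1$, i.e., when $p\in B_x$, and the solution is then unique. In other words, $\pi$ maps the inward covectors with $H=1$ bijectively onto $B_x$. We write $\xi(x,p)$ for the inverse map.

Let $\gamma_{x,p}:[0,\ell(x,p)]\to D$ be the maximal geodesic with initial covector $\xi(x,p)$, and let $Y_x(p)$ be its exit point. By the implicit function theorem and transversality, $\xi(x,p)$, $\ell(x,p)$ and $Y_x(p)$ are $C^1$ in $(x,p)$. By simplicity,
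$$Y_x:B_x\to\p D\setminus\{x\}$$
is a bijection, and $\ell(x,p)=\tau(x,Y_x(p))$.

The bound $M$ enters only through the next lemma. It corresponds to the estimates for the mixed derivatives of $\tau$ in \cite{Koe,LZ}.

\begin{lemma}\label{momentum}
Let $\lambda\in\Lambda(\lambda_0,\lambda_m,M)$ and $x\in\p D$. Then $\tau(x,\cdot)$ and $P:=Y_x^{-1}$ are $C^1$ on $\p D\setminus\{x\}$, and
$$\|D_yP(y)\|\leq\frac L{|x-y|},\qquad L:=\frac{b^2\lambda_m^2M}{a\lambda_0}.$$
\end{lemma}

\begin{proof}
The vector $w=\exp_x^{-1}(y)$ is a positive multiple of the initial velocity of the geodesic from $x$ to $y$, and $\p_vF$ is homogeneous of degree zero. Hence
$$\tau(x,y)=\lambda(x)F_0(x,w),\qquad P(y)=\lambda(x)\,\pi\big(\p_vF_0(x,w)\big).$$
Both are $C^1$ in $y\neq x$. The chain rule and \eqref{ab} give $\|D_yP\|\leq b\lambda_mM/|w|$, and $b\lambda_m|w|\geq\tau(x,y)\geq a\lambda_0|x-y|$.
\end{proof}

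\section{Proof of the main theorem}\label{proof of main}

In the variables $(x,p)$, Santal\'o's formula reads as follows. Its proof, a change of variables, is given in section \ref{proof of lemma}.

\begin{lemma}\label{santalo}
If $\lambda F_0$ is simple and $f\in C(D)$, then
$$n\int_Df\,\lambda^n\kappa\,dx=\int_{\p D}\int_{B_x}\int_0^{\ell(x,p)}f(\gamma_{x,p}(t))\,dt\,dp\,dS_x .$$
\end{lemma}

A tilde marks the objects attached to $\tilde\lambda F_0$.

\begin{lemma}\label{comparison}
Let $\lambda F_0$ and $\tilde\lambda F_0$ be simple, with $\lambda,\tilde\lambda\in C^3(D)$ and $\lambda,\tilde\lambda\geq\lambda_0>0$. Put $u=\tau-\tilde\tau$ and $c=n(n-1)\omega_na^n\lambda_0^{n-2}$. Then
$$c\,\|\lambda-\tilde\lambda\|_{L^2(D)}^2\leq\int_{\p D}\Big(\int_{B_x}|u(x,Y_x(p))|\,dp+\int_{\tilde B_x}|u(x,\tilde Y_x(p))|\,dp\Big)\,dS_x .$$
\end{lemma}

\begin{proof}
Let $y=Y_x(p)$. The curve $\gamma_{x,p}$ has length $\tau(x,y)$ for $\lambda F_0$, and length at least $\tilde\tau(x,y)$ for $\tilde\lambda F_0$. Its speeds in the two metrics are $1$ and $\tilde\lambda/\lambda$, so
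$$\int_0^{\ell(x,p)}\Big(1-\frac{\tilde\lambda}\lambda\Big)(\gamma_{x,p}(t))\,dt\leq u(x,y).$$
Lemma \ref{santalo} with $f=1-\tilde\lambda/\lambda$ now gives
$$n\int_D\lambda^{n-1}(\lambda-\tilde\lambda)\,\kappa\,dx\leq\int_{\p D}\int_{B_x}|u(x,Y_x(p))|\,dp\,dS_x .$$
Add the same inequality with the two metrics exchanged, and use $\kappa\geq\omega_na^n$ together with
\[(\lambda^{n-1}-\tilde\lambda^{n-1})(\lambda-\tilde\lambda)\geq(n-1)\lambda_0^{n-2}(\lambda-\tilde\lambda)^2 .\qedhere\]
\end{proof}

\begin{lemma}\label{poincare}
Let $\lambda\in\Lambda(\lambda_0,\lambda_m,M)$ and $x\in\p D$. If $g\in C(\p D)$ is $C^1$ away from $x$ and $g(x)=0$, then
$$\int_{B_x}|g(Y_x(p))|\,dp\leq b\lambda_mL^{n-2}\int_{\p D}\frac{|\nabla^Tg(y)|}{|x-y|^{n-2}}\,dS_y .$$
\end{lemma}

\begin{proof}
Choose orthonormal coordinates $p_1,\dots,p_{n-1}$ on $T_x\p D$. Write $P=Y_x^{-1}=(P_1,\dots,P_{n-1})$ and $U=g\circ Y_x\in C^1(B_x)$. For every $\epsilon>0$, the set $\{|g|\geq\epsilon\}$ is compact and omits $x$, so its image $\{|U|\geq\epsilon\}$ under $P$ is a compact subset of $B_x$. Thus $U$ tends to zero at $\p B_x$.

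On each chord of $B_x$ parallel to the $p_1$-axis we therefore have $|U|\leq\frac12\int|\p_{p_1}U|\,dp_1$. The chords have length at most $2b\lambda_m$, so
$$\int_{B_x}|U|\,dp\leq b\lambda_m\int_{B_x}|\p_{p_1}U|\,dp=b\lambda_m\int_{B_x}|dU\wedge dp_2\wedge\dots\wedge dp_{n-1}| .$$
Pulled back by the $C^1$ diffeomorphism $P$, the last integral equals
$$\int_{\p D\setminus\{x\}}|dg\wedge dP_2\wedge\dots\wedge dP_{n-1}|\leq\int_{\p D\setminus\{x\}}|\nabla^Tg|\prod_{j=2}^{n-1}|\nabla^TP_j|\,dS_y ,$$
where we used Hadamard's inequality. The product has $n-2$ factors (none if $n=2$), and each is at most $L/|x-y|$ by Lemma \ref{momentum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The uniqueness statement is the case $u|_{\p D\times\p D}=0$ of Lemma \ref{comparison}, with $\lambda_0$ any positive lower bound for $\lambda$ and $\tilde\lambda$.

Now let $\lambda,\tilde\lambda\in\Lambda(\lambda_0,\lambda_m,M)$. For each $x\in\p D$, the function $g=u(x,\cdot)$ is continuous and vanishes at $x$, and it is $C^1$ elsewhere by Lemma \ref{momentum}. Applying Lemma \ref{poincare} to both inner integrals in Lemma \ref{comparison}, we get
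$$c\,\|\lambda-\tilde\lambda\|^2_{L^2(D)}\leq2b\lambda_mL^{n-2}\int_{\p D}\int_{\p D}\frac{|\nabla_y^Tu(x,y)|}{|x-y|^{n-2}}\,dS_y\,dS_x .$$
By reversibility $u(x,y)=u(y,x)$, so the double integral is $\|\nabla^Tu\|_{\mathcal L^1(\p D\times\p D)}$. This is \eqref{stability} with $C=2b\lambda_mL^{n-2}/c$.
\end{proof}

\begin{remark}
The order of the two operations in Lemma \ref{poincare} matters. Changing variables from $p$ to $y$ first would lead to $\int_{\p D}|g(y)|\,|x-y|^{1-n}\,dS_y$. This is not controlled by the right hand side of the lemma, as $g(y)=\min(1,|x-y|/\epsilon)$ shows when $\epsilon\to0$.
\end{remark}

\begin{remark}
Reversibility was used only to exchange $x$ and $y$ at the end. Theorem \ref{main} therefore holds for irreversible $F_0$ as well, with $\nabla^T_y$ in place of $\nabla^T_x$ in the norm. Also, $B_x$ and $\tilde B_x$ lie in a ball of radius $b\lambda_m$, so Lemma \ref{comparison} alone gives
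$$\|\lambda-\tilde\lambda\|^2_{L^2(D)}\leq C'\|\tau-\tilde\tau\|_{L^\infty(\p D\times\p D)}$$
with $C'$ independent of $M$.
\end{remark}

\section{Proof of Lemma \ref{santalo}}\label{proof of lemma}

We follow the usual flux argument; compare \cite[Section 2]{Koe}. Let
$$\Omega=\{(z,\zeta)\,:\,z\in D^o,\ 0<H(z,\zeta)<1\}.$$
By \eqref{volume}, $\int_Df\lambda^n\kappa\,dz=\int_\Omega f(z)\,dz\,d\zeta$. Every maximal geodesic enters and leaves $D$ transversally and lies in $D^o$ in between. Hence each point of $\Omega$ can be written in exactly one way as
$$(z,\zeta)=\phi_t(x,\eta),\qquad\eta=r\,\xi(x,p),$$
with $x\in\p D$, $p\in B_x$, $0<r<1$ and $0<t<\ell(x,p)$, and all such parameters give points of $\Omega$. Here $z=\gamma_{x,p}(t)$ does not depend on $r$.

Because the flow preserves volume, the Jacobian of $(t,x,\eta)\mapsto\phi_t(x,\eta)$ does not depend on $t$. At $t=0$ it is the component of $(\p_\xi H,-\p_xH)$ normal to $\p D\times\mathbb R^n$. Therefore
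$$dz\,d\zeta=\nu\cdot\p_\xi H(x,\eta)\,dt\,d\eta\,dS_x .$$
For fixed $x$, write $\eta=q+s\nu$ with $q\in T_x\p D$. Then $r=H(x,q+s\nu)$ satisfies $\p r/\p s=\nu\cdot\p_\xi H>0$, and $q=rp$. Changing variables from $s$ to $r$, and then from $q$ to $p$, gives
$$\nu\cdot\p_\xi H(x,\eta)\,d\eta=dq\,dr=r^{n-1}\,dp\,dr .$$
Consequently
$$\int_\Omega f(z)\,dz\,d\zeta=\int_0^1r^{n-1}\,dr\int_{\p D}\int_{B_x}\int_0^{\ell(x,p)}f(\gamma_{x,p}(t))\,dt\,dp\,dS_x ,$$
and the first factor on the right equals $1/n$. \qed

\bigskip

\noindent{\bf AI disclosure:} This article was written by an AI system.

\end{document}
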